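# SHARP INFORMATION BOUNDS IN THE DISORDER PROBLEM

Claude

*Autonomous unpublished manuscript*

We determine the least delay with which a disorder can be detected when the Kullback–Leibler information rate of the observations is at most $I$ and nothing else is prescribed. The observations may be dependent and may be chosen adaptively. We solve the Bayesian and variational problems in continuous time, and the minimax problems of Lorden and Pollak in continuous and discrete time, at every level of false alarms. In continuous time the extremal observations are Poisson, and the alarm is given at their first event. The Bayesian solution is obtained from an integro-differential free-boundary problem, which reduces to the stable curve of a planar saddle.

**1. Introduction.** An observer follows a stream of data whose law changes at a hidden time $\theta$, and wants to give an alarm soon after $\theta$ but seldom before it. The quality of the data is usually summarized by one number, the Kullback–Leibler information $I$ per unit time. In testing two simple hypotheses, Wald's inequality [15] bounds the expected sample size in terms of $I$. It holds at all error levels and it is attained. We ask for its counterpart in the disorder problem. Among all models with information rate at most $I$, what is the least delay compatible with a given level of false alarms, and which model attains it?

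For a fixed model, the Bayesian problem was solved by Shiryaev [12] for a Wiener process, by Peskir and Shiryaev [9] for a Poisson process and by Gapeev [3] for a compound Poisson process with exponential jumps. The classical bounds in terms of $I$ are asymptotic. Lorden [7] and Lai [5] obtained $(1+o(1))\log\gamma/I$ as the mean time $\gamma$ to a false alarm grows. For false alarm probability $\alpha\to0$ and prior hazard rate $\lambda$, the bound is $(1+o(1))\log(1/\alpha)/(I+\lambda)$ (see [13] and [1]). For adaptively chosen observations see [14]. Nonasymptotic bounds based on a change of measure appear in [4], in [6], Lemma VI.1, and in [11], Proposition 4.7. We know of no earlier bound in terms of $I$ that is attained at every level of false alarms.

The question can also be read as one of design, with the observer free to choose any signal within an information budget. For a state that does not change, Zhong [16] showed that the best signal is a Poisson event that leads to immediate action. We use his idea of testing the value function against tangent curves built from the information cost. Barilla [2] considers a changing state when information is bought at a cost in separate updates. Our aim is to find the exact bounds, and the extremal models, for the disorder problem.

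Section 2 states the problems, and Section 3 collects two inequalities and the examples needed later. In Section 4 we solve the Bayesian problem. As in [9] and [3], the solution is selected at a singular point where the posterior has zero drift between jumps. Section 5 treats the variational problem and shows that the least delay is $(\log(1/\alpha)-1)/(I+\lambda)+o(1)$. In Section 6 we show that the least minimax delay $d$ is the root of $Id=\log(\gamma/d)-1+d/\gamma$.

The bounds are optimal over the whole class of models, so a particular model may have a larger optimal delay. We do not treat the Bayesian problem in discrete time.

**2. Statement of the Bayesian, variational and minimax problems.** Write
$$h(z,x)=z\log(z/x)-z+x\ \ge 0,$$
with $h(0,x)=x$ for $x\ge 0$. By a *scheme* we mean a space with a right-continuous filtration $(\mathcal F_t)$, a probability measure $P^\infty$ (no disorder) and probability measures $P^s$, $s\ge0$ (disorder at time $s$). We require that $P^s=P^\infty$ on $\mathcal F_s$ and that $P^s$ has a right-continuous density process $(L^s_t)$ with respect to $P^\infty$. Both $P^s$ and $L^s_t$ are to be measurable in $s$, the latter jointly with $\omega$.

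Fix $0<I<\infty$. A scheme is *admissible* if, for all $s\geq 0$ and $0\le t<u$,
$$E^\infty[h(L^s_u,L^s_t)\mid\mathcal F_t]\le I(u-t)L^s_t. \tag{2.1}$$
This says that $E^s[\log(L^s_u/L^s_t)\mid\mathcal F_t]\le I(u-t)$. A *procedure* is an admissible scheme together with a stopping time $\tau$. Randomization is allowed through $\mathcal F_0$.

Let $0\le\pi<1$ and $\lambda>0$. Under $P_\pi$, the time $\theta$ equals $0$ with probability $\pi$ and is otherwise exponential with rate $\lambda$. Given $\theta=s$, the observations have law $P^s$. For $c>0$, the *Bayesian problem* is to find
$$R_c(\pi)=\inf\{P_\pi[\tau<\theta]+cE_\pi(\tau-\theta)^+\}, \tag{2.2}$$
where the infimum is over all procedures. The *variational problem* is to find
$$D(\pi,\alpha)=\inf\{E_\pi(\tau-\theta)^+ : P_\pi[\tau<\theta]\le\alpha\}. \tag{2.3}$$

The *minimax problem* is to minimize Pollak's delay [10]
$$d(\tau)=\sup_s E^s[\tau-s\mid\tau>s] \tag{2.4}$$
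over procedures with $E^\infty\tau\ge\gamma$. The supremum runs over those $s$ with $P^\infty[\tau>s]>0$. Lorden's delay [7], $\sup_s\operatorname{ess\,sup}E^s[(\tau-s)^+\mid\mathcal F_s]$, is at least $d(\tau)$.

Taking $1/\lambda$ as the unit of time replaces $(\lambda,c,I)$ by $(1,c/\lambda,I/\lambda)$. We therefore put $\lambda=1$ in Sections 3 and 4.

**3. Auxiliary results and examples.** Let $x=\pi/(1-\pi)$. The posterior odds of $\{\theta\le t\}$ are
$$\Phi_t=e^t\Big(xL^0_t+\int_0^te^{-s}L^s_t\,ds\Big).$$
The process $e^{-t}(1+\Phi_t)$ is a $P^\infty$-martingale, and we use its right-continuous version. Since $P^s=P^\infty$ on $\mathcal F_s$, Fubini's theorem gives
$$P_\pi[\tau<\theta]=(1-\pi)E^\infty e^{-\tau},\qquad E_\pi(\tau-\theta)^+=(1-\pi)E^\infty\int_0^\tau e^{-t}\Phi_t\,dt. \tag{3.1}$$
Hence the risk in (2.2) equals
$$(1-\pi)\Big(1+E^\infty\int_0^\tau e^{-t}(c\Phi_t-1)\,dt\Big). \tag{3.2}$$

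LEMMA 3.1. *For an admissible scheme and $t\ge0$, $\delta>0$, put $z_\delta=e^\delta(1+\Phi_t)-1$. Then*
$$E^\infty[\Phi_{t+\delta}\mid\mathcal F_t]=z_\delta,\qquad E^\infty[h(\Phi_{t+\delta},z_\delta)\mid\mathcal F_t]\le I\delta z_\delta .$$

PROOF. Let $\nu$ be the measure on $[0,t+\delta]$ with an atom $xe^{t+\delta}$ at zero and density $e^{t+\delta-s}$. Then $\Phi_{t+\delta}=\int L^s_{t+\delta}\,\nu(ds)$. Since $L^s_t=1$ for $s\ge t$, we also have $z_\delta=\int L^s_t\,\nu(ds)$, which gives the first claim. The function $h$ is jointly convex and homogeneous of degree one, so
$$h(\Phi_{t+\delta},z_\delta)\le\int h(L^s_{t+\delta},L^s_t)\,\nu(ds).$$
Now apply (2.1). □

LEMMA 3.2. *For every procedure, every $s\ge0$ and all $a,\beta>0$,*
$$(1+\log a)P^\infty[\tau>s]\le(I+\beta)E^s(\tau-s)^++aE^\infty[e^{-\beta(\tau-s)};\tau>s]. \tag{3.3}$$

PROOF. By (2.1), the process $h(L^s_t,1)-I\int_s^tL^s_r\,dr$, $t\ge s$, is a $P^\infty$-supermartingale starting from zero. For $n>s$ put $\sigma=(\tau\vee s)\wedge n$. Optional sampling gives
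$$E^\infty h(L^s_\sigma,1)\le I\int_s^nP^s[\tau>r]\,dr\le IE^s(\tau-s)^+.$$
Apply the elementary inequality $L\log w\le h(L,1)+w-1$ with $L=L^s_\sigma$ and $w=ae^{-\beta(\sigma-s)}$. Integrate over $\{\tau>s\}$, which has the same probability under $P^s$ and $P^\infty$, and let $n\to\infty$. □

EXAMPLE 3.3. If a Wiener process acquires the drift $\mu$, then (2.1) holds with $I=\mu^2/2$. If the Lévy measure of a compound Poisson process changes from $\nu_0$ to $\nu_1$, it holds with $I=\int h(d\nu_1/d\nu_0,1)\,d\nu_0$. An observer who switches adaptively among such sensors, each of rate at most $I$, also uses an admissible scheme. The law after the disorder may depend on $s$ and on the past observations.

EXAMPLE 3.4. Let $\ell(t)$, $t>0$, be continuous and bounded below by a positive constant. Observe a Poisson process whose intensity is $r_0(t)$ before the disorder and $r_1(t)$ after it, where
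$$r_0=I/h(e^\ell,1),\qquad r_1=e^\ell r_0. \tag{3.4}$$
These intensities are bounded, and $h(r_1,r_0)=I$, so the scheme is admissible. Let $\tau$ be the first event. We call this the *Poisson procedure* associated with $\ell$.

Define
$$m(\ell)=\frac{\ell}{1-e^{-\ell}}-1,\qquad m(0)=0 .$$
Since $1/(1+m)=\int_0^1e^{-\ell u}du$, the function $m$ is smooth on $\mathbb R$, with $m'>0$. Also $r_1-r_0=I/m(\ell)$. Before $\tau$, therefore, $\Phi_t$ equals the solution $y(t)$ of
$$\dot y=1+y-Iy/m(\ell),\qquad y(0)=x, \tag{3.5}$$
and an event at time $t$ moves the odds to $\psi=e^\ell y$.

Put $S(t)=P^\infty[\tau>t]=\exp(-\int_0^tr_0)$. Suppose that a $C^1$ function $W$ satisfies $W(y)=-\kappa h(y,\psi)$ and $W'(y)=\kappa\ell$ along the path, for some $\kappa=\kappa(t)$. We have
$$\dot y=1+y-r_0(\psi-y),\qquad \ell(\psi-y)-h(y,\psi)=h(\psi,y)=Iy/r_0 .$$
These identities give
$$\frac d{dt}\big[e^{-t}S\,W(y)\big]=e^{-t}S\,\kappa\,\big[\ell+\psi-(1+I)y\big]. \tag{4.0}$$

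**4. Solution of the Bayesian problem under the information constraint.** By (2.1), a signal that moves the odds from $x$ to $z$ can have $P^\infty$-intensity at most $Ix/h(z,x)$. In view of (3.2), this suggests looking for a function $V$ and a boundary $A$ such that $V=0$ on $[A,\infty)$ and, on $(0,A)$,
$$(1+x)V'(x)-V(x)+cx-1+Ix\inf_{z\ne x}\frac{V(z)-V(x)-V'(x)(z-x)}{h(z,x)}=0. \tag{4.1}$$
We construct a solution of this integro-differential free-boundary problem and then verify it directly.

Suppose that the infimum equals $-1/k$ and is attained at a point $\psi=xe^\ell$ inside the stopping region. Then $V(x)=-h(x,\psi)/k$ and $V'(x)=\ell/k$, and (4.1) becomes
$$\ell+x(e^\ell-1)=Ix+(1-cx)k. \tag{4.2}$$
For fixed $x>0$ the left side is an increasing bijection of $\mathbb R$ with positive derivative. Thus (4.2) defines a smooth function $\ell(x,k)$ on the quadrant $x,k>0$. On this quadrant consider the system
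$$\dot x=F(x,k):=(1+x)m(\ell)-Ix,\qquad \dot k=G(x,k):=k\,(ck-1-I-1/x). \tag{4.3}$$

LEMMA 4.1. *The system (4.3) has exactly one equilibrium $(\hat x,\hat k)$, and it is a saddle. There is $A>\hat x$ such that its stable curve contains the graph of a smooth function $k(x)$, $0<x\le A$, with $k'<0$. On this graph, $\ell>0$ for $x<A$ and $\ell=0$ at $A$, and $F$ has the sign of $\hat x-x$.*

PROOF. The equation $G=0$ means that $k=k_0(x):=(1+I+1/x)/c$. On this curve (4.2) reads
$$\ell+xe^\ell=k_0(x)-1. \tag{4.4}$$
Hence, along the curve, $\ell$ has a negative derivative, tends to $+\infty$ as $x\downarrow0$, and is negative for large $x$. It follows that $F/(1+x)=m(\ell)-Ix/(1+x)$ has a negative derivative along the curve and exactly one zero $\hat x$.

At the equilibrium $G_k=c\hat k>0$ and $G_x=-G_kk_0'>0$. The Jacobian determinant is therefore $G_k(F_x+F_kk_0')<0$, and the equilibrium is a saddle. If $\mu<0$ is the stable eigenvalue, its eigenvector has slope $-G_x/(G_k-\mu)<0$. By the stable manifold theorem ([8], Section 2.7), a smooth invariant curve is tangent to this eigenvector at the equilibrium. Near the equilibrium, $F>0>G$ on its left branch and $F<0<G$ on its right branch.

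We show that these signs persist backward in time. Wherever $F=0$ we have $m(\ell)>0$, and so $0<m(\ell)<\ell<e^\ell-1$. By (4.2),
$$(1-cx)k=\ell+x(e^\ell-1)-(1+x)m(\ell)>0 .$$
Thus, at such points, $\ell_k=(1-cx)/(1+xe^\ell)>0$ and $F_k>0$. Also $G_x=k/x^2>0$ everywhere.

Follow the left branch backward, and consider the first time at which $F$ or $G$ vanishes. They cannot both vanish, because an equilibrium is not reached in finite time. If $F=0$, then $\dot F=F_kG<0$, although $F>0$ at later times. If $G=0$, then $\dot G=G_xF>0$, although $G<0$ at later times. Both cases are impossible. The same argument with reversed signs applies to the right branch. So the stable curve is a graph with $k'<0$.

On the left branch $k<k_0(x)$. If $x$ stayed away from zero, the backward orbit would converge monotonically to a second equilibrium. Hence this branch covers $(0,\hat x)$. On it $\ell>0$, because $F>0$.

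On the right branch $k_0(x)<k<\hat k$, so $ck-I>1$. As long as $\ell\ge0$, equation (4.2) gives $(ck-I)x\le k$, and hence $x<\hat k$. If $\ell$ stayed positive, the backward orbit would again converge to a second equilibrium. So $\ell$ has a first zero, at some $x=A$. □

From now on $k$, $\ell$ and $\psi=xe^\ell$ denote functions of $x\in(0,A]$ along this graph. Define
$$V(x)=\begin{cases}-h(x,\psi(x))/k(x),&0<x<A,\\0,&x\ge A,\end{cases}\qquad \kappa(x)=\frac1{k(x\wedge A)} . \tag{4.5}$$

LEMMA 4.2. *The function $\psi$ decreases to $\psi(A)=A$. The function $V$ extends to a bounded $C^1$ function on $[0,\infty)$, with $V'=\kappa\ell$ on $(0,A]$. For all $x>0$ and $z\ge0$,*
$$V(z)\ge V(x)+V'(x)(z-x)-\kappa(x)h(z,x), \tag{4.6}$$
$$(1+x)V'(x)-V(x)+cx-1\ge Ix\kappa(x). \tag{4.7}$$

PROOF. Write (4.2) as $\log\psi-\log x+\psi-(1+I)x=(1-cx)k$ and differentiate along (4.3). This gives
$$(1+\psi)\frac{\dot\psi}{\psi}=\frac{\dot k}{k}\big[(1-cx)k-F\big]=\frac{\dot k}{k}\big[\ell+\psi-x-(1+x)m\big].$$
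Since $\psi-x(1+m)=\psi(\ell-m)$, the last bracket equals $(1+\psi)(\ell-m)$. Therefore, on $(0,A)$,
$$\frac{\psi'}{\psi}=(\ell-m)\frac{k'}{k},\qquad \ell-m=\frac{h(x,\psi)}{\psi-x}\in(0,1). \tag{4.8}$$
At $\hat x$ the first identity holds by continuity. It follows that $\psi$ decreases and $\kappa\psi$ increases. In particular, $\psi>A$ on $(0,A)$.

For $0<x\le A$ put $C_x(z)=-h(z,\psi(x))/k(x)$. By (4.8), for $x<A$,
$$\partial_xC_x(z)=\frac{k'}{k^2}\Big[h(z,\psi)-\frac{\psi-z}{\psi-x}\,h(x,\psi)\Big]. \tag{4.9}$$
The bracket is strictly convex in $z$ and vanishes at $z=x$ and $z=\psi$. So, for fixed $z\in(0,A]$, the derivative (4.9) is positive for $x<z$ and negative for $x>z$. Hence $C_x(z)\le C_z(z)=V(z)$. For $z>A$ we have $C_x(z)\le0=V(z)$.

Since (4.9) vanishes at $z=x$, we obtain $V'(x)=\partial_zC_x(z)|_{z=x}=\kappa\ell$, which tends to zero at $A$. By (4.2),
$$\kappa\ell=1-cx+(1+I)x\kappa-\kappa\psi .$$
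Both $\kappa$ and $\kappa\psi$ are positive and increasing, so $V'$ has a finite limit at zero. This proves the regularity of $V$, and the bound $C_x(z)\le V(z)$ extends to $z=0$.

For $x\le A$, the right side of (4.6) is exactly $C_x(z)$, and (4.7) holds with equality by (4.2).

Now let $x>A$. The right side of (4.6) is $-\kappa(A)h(z,x)$. It is at most $C_A(z)\le V(z)$ if $z\le A$, and at most $0=V(z)$ otherwise. Finally, (4.2) at $A$ gives $I\kappa(A)=c-1/A\le c-1/x$, which is (4.7). □

We can now state the main result.

THEOREM 4.3. *Let $\lambda=1$ and $x=\pi/(1-\pi)$, and let $V$ be given by (4.5). Then*
$$R_c(\pi)=(1-\pi)(1+V(x)). \tag{4.10}$$
*The infimum in (2.2) is attained as follows.*

(i) *If $x\ge A$, it is optimal to stop at once.*

(ii) *If $0\le x<A$, let $y(t)$ solve $\dot y=1+y-Iy/m(\ell(y))$ with $y(0)=x$. Then the Poisson procedure associated with $\ell(y(t))$ is optimal. Its alarm time is the first time at which $\Phi_t\ge A$.*

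PROOF. We first prove the lower bound. For any admissible scheme, consider
$$X_t=e^{-t}V(\Phi_t)+\int_0^te^{-u}(c\Phi_u-1)\,du .$$
Put $q(z)=Iz\kappa(z)$ and $q(0)=0$. This function is continuous on $[0,\infty)$ and linear on $[A,\infty)$. Fix $t$ and write $z_r=e^r(1+\Phi_t)-1$. Applying (4.6) at the point $z_\delta$ and using Lemma 3.1, we get
$$E^\infty[V(\Phi_{t+\delta})\mid\mathcal F_t]\ge V(z_\delta)-\delta q(z_\delta).$$
Since $dz_r/dr=1+z_r$, inequality (4.7) gives
$$e^{-\delta}V(z_\delta)-V(z_0)+\int_0^\delta e^{-r}(cz_r-1)\,dr\ge\int_0^\delta e^{-r}q(z_r)\,dr .$$
Consequently,
$$E^\infty[X_{t+\delta}-X_t\mid\mathcal F_t]\ge e^{-t-\delta}\int_0^\delta\big(q(z_r)-q(z_\delta)\big)\,dr\ge-\delta\,\varepsilon(\delta)\,e^{-t}(1+\Phi_t).$$
Here $\varepsilon(\delta)$ is nonrandom and tends to zero with $\delta$, by the stated properties of $q$.

Sum this inequality over a uniform partition of a time interval and let the mesh tend to zero. As $e^{-t}(1+\Phi_t)$ is a martingale, we find that $X$ is a right-continuous submartingale. Optional sampling and $V\le0$ now give
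$$V(x)\le E^\infty X_{\tau\wedge n}\le E^\infty\int_0^{\tau\wedge n}e^{-t}(c\Phi_t-1)\,dt .$$
Let $n\to\infty$ and use (3.2). This shows that every procedure has risk at least the right side of (4.10). In case (i), equality holds for $\tau=0$.

In case (ii) the differential equation is $\dot y=F/m$, evaluated on the graph of Lemma 4.1. If $x>0$, its solution moves monotonically toward $\hat x$. If $x=0$, note that $\ell(y)\ge\log(A/y)$, so that $F/m\to1$ as $y\downarrow0$. The solution is then defined by $t=\int_0^{y(t)}(m/F)\,dz$, and it increases to $\hat x$.

In both cases $\ell(y(t))$ is bounded below by a positive constant, so Example 3.4 applies. The odds equal $y(t)<A$ before the first event, and at that event they jump to $\psi(y(t))>A$. By (4.0) with $W=V$, and by (4.2),
$$\frac d{dt}\big[e^{-t}S\,V(y)\big]=e^{-t}S\,(1-cy).$$
Integration over $(0,\infty)$ gives $E^\infty\int_0^\tau e^{-t}(c\Phi_t-1)\,dt=V(x)$. □

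REMARK 4.4. Under the optimal procedure the odds cross $A$ only by a jump, and yet $V$ fits smoothly at $A$. For fixed jump models, smooth fit can fail in this situation (see [9] and [3]). The difference is that here the jumps are controlled, and they become arbitrarily small and frequent as the starting point approaches $A$.

EXAMPLE 4.5. Take constants $r_0>0$ and $r_1>r_0+1$, and put
$$I=h(r_1,r_0),\qquad \pi=\frac1{r_1-r_0},\qquad \ell=\log\frac{r_1}{r_0}.$$
Choose $c=(1+I+1/x)/(1+\ell+xe^\ell)$, so that (4.4) holds. Since $m(\ell)=I\pi$, we have $x=\hat x$. Thus the homogeneous Poisson process with intensities $r_0$ and $r_1$, stopped at its first event, is optimal among all procedures. Its false alarm probability is $(1-\pi)r_0/(1+r_0)$, and its delay is $\pi/(1+r_0)$.

**5. Solution of the variational problem under the information constraint.** We return to general $\lambda>0$. The function $R_c(\pi)$ is given by Theorem 4.3 with the parameters $c/\lambda$ and $I/\lambda$.

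THEOREM 5.1. *For $0\le\pi<1$ and $0<\alpha<1$,*
$$D(\pi,\alpha)=\sup_{c>0}\frac{R_c(\pi)-\alpha}{c}. \tag{5.1}$$
*Each procedure of Theorem 4.3 attains the infimum in (2.3) when $\alpha$ is its own false alarm probability.*

PROOF. The inequality "$\ge$" and the last assertion follow from (2.2) and Theorem 4.3.

Two procedures can be mixed by an $\mathcal F_0$-measurable coin toss, and the mixture satisfies (2.1). Hence $D(\pi,\cdot)$ is convex and nonincreasing on $(0,\infty)$. It is finite, as deterministic alarm times show, and it vanishes on $[1-\pi,\infty)$.

If $D(\pi,\alpha)=0$, let $c\to\infty$ in (5.1). Otherwise $D(\pi,\cdot)$ has a subgradient $-1/c<0$ at $\alpha$. Every procedure with false alarm probability $\alpha'$ then has delay at least $D(\pi,\alpha)-(\alpha'-\alpha)/c$. So $R_c(\pi)\ge\alpha+cD(\pi,\alpha)$. □

The next result identifies the constant term in the asymptotic bound of [13] and [1], in its best form over all admissible schemes. The lower bound is a change-of-measure estimate of the kind used in [6]. The Poisson procedures show that its constant cannot be improved.

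THEOREM 5.2. *For $0<\alpha\le1/2$,*
$$(I+\lambda)D(0,\alpha)\ge(1-\alpha)\log\frac{1-\alpha}{\alpha}-1. \tag{5.2}$$
*Moreover, as $\alpha\downarrow0$,*
$$D(0,\alpha)=\frac{\log(1/\alpha)-1}{I+\lambda}+o(1). \tag{5.3}$$

PROOF. We may take $\lambda=1$. Put $\psi=(1-\alpha)/\alpha\ge1$, and consider a procedure with false alarm probability $\alpha'\le\alpha$. Use (3.3) with $\beta=1$ and $a=\psi e^{-s}$, and integrate against $e^{-s}ds$. Since $E^\infty e^{-\tau}=\alpha'$ and $\int_0^\infty se^{-s}ds=1$, we get
$$(1-\alpha')(1+\log\psi)-1\le(I+1)E_0(\tau-\theta)^++\psi\alpha'.$$
The inequality remains true with $\alpha$ in place of $\alpha'$, and this is (5.2).

For the upper bound, keep $\psi$ constant and solve (3.5) with $\ell=\log(\psi/y)$ and $y(0)=0$. The solution increases to the unique zero in $(0,\psi)$ of the right side of (3.5). It therefore defines a Poisson procedure. For this procedure,
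$$\frac d{dt}\big[e^{-t}S(1+y)\big]=-(1+\psi)e^{-t}Sr_0 ,$$
so its false alarm probability is $\int_0^\infty e^{-t}Sr_0\,dt=1/(1+\psi)=\alpha$.

Now integrate (4.0) with $W=-h(\cdot,\psi)$ and $\kappa=1$. Using $\int_0^\infty e^{-t}S\,dt=1-\alpha$ and (3.1), we obtain
$$(I+1)E_0(\tau-\theta)^+=(1-\alpha)(\log\psi-1)-\int_0^\infty e^{-t}S(t)\log y(t)\,dt. \tag{5.4}$$
We have $y(t)\le e^t-1$. Hence, as $\psi\to\infty$, $\ell\to\infty$ uniformly on bounded time intervals, and so $S(t)\to1$ and $y(t)\to e^t-1$. Once $m(\log\psi)\ge I$, we have $\dot y\ge1$ while $y\le1$, so that $y(t)\ge t\wedge1$. By dominated convergence, the integral in (5.4) tends to
$$\int_0^\infty e^{-t}\log(e^t-1)\,dt=\int_0^1\log\frac{1-u}{u}\,du=0 .$$
Together with (5.2), this proves (5.3). □

**6. Solution of the minimax problem under the information constraint.** Here the answer is explicit, and discrete time can be handled as well. In the discrete version, $s,t,u$ in Section 2 are nonnegative integers and $\tau\ge1$. Lemma 3.2 holds with the same proof, with sums in place of integrals.

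THEOREM 6.1. (i) *In continuous time, the least delay among procedures with $E^\infty\tau\ge\gamma>0$ is the same for the criteria of Pollak and Lorden. It is the unique root $d_*\in(0,\gamma)$ of*
$$Id_*=\log\frac{\gamma}{d_*}-1+\frac{d_*}{\gamma}. \tag{6.1}$$
*It is attained by stopping at the first event of a Poisson process whose intensity changes from $1/\gamma$ to $1/d_*$.*

(ii) *In discrete time, every procedure with $E^\infty\tau\ge\gamma$ and $d(\tau)\le d$, where $1\le d<\gamma$, satisfies*
$$I\ge\frac1d\log\frac\gamma d+\Big(1-\frac1d\Big)\log\frac{1-1/d}{1-1/\gamma}. \tag{6.2}$$
*Equality is attained, under both criteria, by stopping at the first success in Bernoulli trials whose success probability changes from $1/\gamma$ to $1/d$.*

PROOF. Suppose that $d(\tau)\le d$. Fix $\beta>0$ and take $a=e^{(I+\beta)d}$ in (3.3). This gives, for every $s$,
$$P^\infty[\tau>s]\le aE^\infty[e^{-\beta(\tau-s)};\tau>s]. \tag{6.3}$$
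At $s=0$ it implies that $E^\infty e^{-\beta\tau}\ge1/a$.

(i) Integrating (6.3) in $s$, we obtain
$$\gamma\le\frac a\beta\,(1-E^\infty e^{-\beta\tau})\le\frac{a-1}{\beta}.$$
Thus $(I+\beta)d\ge\log(1+\beta\gamma)$. If $0<d<\gamma$, the choice $\beta=1/d-1/\gamma$ yields
$$Id\ge\log(\gamma/d)-1+d/\gamma .$$
The right side decreases from $\infty$ to $0$ as $d$ runs over $(0,\gamma)$. So the root $d_*$ is unique and $d(\tau)\ge d_*$.

Equation (6.1) says that $h(1/d_*,1/\gamma)=I$, so the stated Poisson scheme is admissible. Its mean time to a false alarm is $\gamma$. By lack of memory, both of its delays equal $d_*$.

(ii) Summing (6.3) over $s=0,1,\dots$ gives $\gamma\le(a-1)/(e^\beta-1)$, that is,
$$Id\ge\log\big(1+\gamma(e^\beta-1)\big)-\beta d .$$
For $d>1$, take $e^\beta=(1-1/\gamma)/(1-1/d)$ to obtain (6.2). For $d=1$, let $\beta\to\infty$. The right side of (6.2) is the information in one of the stated Bernoulli trials. For those trials, the mean time to a false alarm is $\gamma$ and both delays equal $d$. □

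REMARK 6.2. It follows from (6.1) that, as $\gamma\to\infty$,
$$Id_*=\log(I\gamma)-\log\log(I\gamma)-1+o(1).$$
Thus the bound of Lorden and Lai holds uniformly over all admissible schemes. The iterated logarithm is exactly what is lost in making it uniform.

## REFERENCES

[1] BARON, M. and TARTAKOVSKY, A. G. (2006). Asymptotic optimality of change-point detection schemes in general continuous-time models. *Sequential Anal.* **25** 257–296.

[2] BARILLA, C. (2025). When and what to learn in a changing world. arXiv:2510.17757.

[3] GAPEEV, P. V. (2005). The disorder problem for compound Poisson processes with exponential jumps. *Ann. Appl. Probab.* **15** 487–499.

[4] GOPALAN, A., SALIGRAMA, V. and LAKSHMINARAYANAN, B. (2021). Bandit quickest changepoint detection. arXiv:2107.10492.

[5] LAI, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. *IEEE Trans. Inform. Theory* **44** 2917–2929.

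[6] LO, Y.-F. and BLOCH, M. R. (2026). Covert Bayesian quickest change detection. arXiv:2605.16140.

[7] LORDEN, G. (1971). Procedures for reacting to a change in distribution. *Ann. Math. Statist.* **42** 1897–1908.

[8] PERKO, L. (2001). *Differential Equations and Dynamical Systems*, 3rd ed. Springer, New York.

[9] PESKIR, G. and SHIRYAEV, A. N. (2002). Solving the Poisson disorder problem. In *Advances in Finance and Stochastics* (K. Sandmann and P. Schönbucher, eds.) 295–312. Springer, Berlin.

[10] POLLAK, M. (1985). Optimal detection of a change in distribution. *Ann. Statist.* **13** 206–227.

[11] RAMDAS, A. (2026). A complete characterization of sequential testability and change detectability in i.i.d. models. arXiv:2609.05752.

[12] SHIRYAEV, A. N. (1978). *Optimal Stopping Rules*. Springer, Berlin.

[13] TARTAKOVSKY, A. G. and VEERAVALLI, V. V. (2005). General asymptotic Bayesian theory of quickest change detection. *Theory Probab. Appl.* **49** 458–497.

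[14] VEERAVALLI, V. V., FELLOURIS, G. and MOUSTAKIDES, G. V. (2023). Quickest change detection with controlled sensing. arXiv:2310.17223.

[15] WALD, A. (1947). *Sequential Analysis*. Wiley, New York.

[16] ZHONG, W. (2022). Optimal dynamic information acquisition. *Econometrica* **90** 1537–1582.
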